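\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hi}{\widehat\imath}
\newcommand{\hW}{\widehat W}
\newcommand{\post}{\widehat\pi_{\boldsymbol X}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Posteriors with optimal robustness constants]{Bayes-like posterior distributions with optimal robustness constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
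\keywords{Posterior distribution, robustness, robust tests, oracle inequality, Hellinger distance, total variation distance}

\begin{abstract}
Given $n$ independent observations and a prior on an arbitrary model, we build a posterior distribution that concentrates on a Hellinger ball around the average law of the data. The radius is $\sqrt{2+\sqrt2}$ times the approximation error plus a remainder that only depends on the local doubling behaviour of the prior. For a prior of dimension $D$ this remainder is of order $\sqrt{D/n}$, with no logarithmic factor. The leading constant cannot be improved, and no temperature has to be tuned. The case of a two-point model shows that the optimal slack factor for robust testing in squared Hellinger distance is $2+\sqrt2$, which closes a gap left open by Modak, Balakrishnan and Suresh. For the total variation distance we obtain the optimal constant $3$, and we prove that the analogous logarithm-free bound is false: the price of the constant $3+\eps$ is a remainder of exact order $\sqrt{D\log(1/\eps)/n}$. All the bounds are nonasymptotic.
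\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,\dots,X_n$ be independent random variables and let $S$ be the average of their distributions. We are given a family $\sM$ of probabilities, which need not contain $S$, a prior $\pi$ on $\sM$ and a distance $d$. We look for a data-dependent distribution $\post$ on $\sM$ that, with high probability, puts nearly all its mass within distance
\begin{equation}\label{eq-intro}
\inf_{Q\in\sM}\left[\kappa\, d(S,Q)+\delta_n(Q)\right]
\end{equation}
of $S$. The term $\delta_n(Q)$ reflects the behaviour of the prior around $Q$ and typically tends to zero. The first term does not, so that it is the constant $\kappa$ that says how much a misspecification of the model eventually costs.

The classical posterior does not satisfy such a bound for the Hellinger or the total variation distance. Baraud and Birg\'e (2020) proposed a robust substitute, derived from the $\rho$-estimators of Baraud, Birg\'e and Sart (2017), under combinatorial conditions on $\sM$. Baraud (2021), which is our starting point, removed these conditions. The complexity term in his Theorems~1 and~2 only involves the ratios of the prior masses of concentric balls, in the line of Birg\'e (2015). The constant in front of the approximation error is $220$ for the total variation distance and $1694$ for the squared Hellinger distance. In the first case, a temperature must moreover be tuned to the complexity of the point $Q$ one wishes to compete with. Baraud and Romon (2026) have since carried this construction beyond density estimation, and Khribch and Alquier (2026) have studied variational versions of the $\rho$-posterior. As far as we know, none of these papers addresses the best value of $\kappa$.

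This value is known for the selection of one among finitely many distributions in total variation. The constant $3$ is achieved by the minimum distance estimator of Yatracos (1985), see Devroye and Lugosi (2001), and Bousquet, Kane and Moran (2019) proved that it is optimal for procedures with values in the model. We refer to Kale, Shaeiri and Talwar (2026) and Aamand {\em et al.} (2026) for the latest results, in which the remainder involves the logarithm of the cardinality of the model. For the Hellinger distance the problem was open even for two distributions. The test of Baraud (2011) gives $\kappa^2\le 3+2\sqrt2$. Modak, Balakrishnan and Suresh (2025) proved that $\kappa^2\ge 2+\sqrt2$, and that this value is attained when the two distributions have disjoint supports.

Our main result is that $\kappa^2=2+\sqrt2$ is attained for every model and every prior, with a remainder of the same local nature as in Baraud (2021). The main new tool is a family of statistics indexed by triples of distributions rather than by pairs. For the total variation distance we reach $\kappa=3$, again with a local remainder and with no tuning. That upper bound combines known tools, namely the $T$-estimators of Birg\'e (2006) and Scheff\'e's tests, with nets that we extract from the prior. It contains a logarithmic factor for finite-dimensional priors, and we show that no procedure can avoid this factor. The two distances therefore behave differently.

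Our results have some limitations. The posterior is not that of Baraud (2021), and we make no computational claim. The leading constants are explicit, but we have not evaluated the numerical constants in the remainders. Finally, among the losses with fast rates that are covered by Baraud's Theorem~2, we only treat the squared Hellinger distance.

The setting is described in Section~\ref{s-setting} and the posterior is built in Section~\ref{s-constr}. The main theorems are stated in Section~\ref{s-main}. Section~\ref{s-appl} contains their applications and the lower bounds. The theorems are proven in Section~\ref{s-proofs} and the lower bounds in Section~\ref{s-other}.

\section{The statistical setting}\label{s-setting}
The $X_i$ take their values in a measurable space $E$ and have distributions $P_1^\star,\dots,P_n^\star$. Both $\sM$ and $S=n^{-1}\sum_{i}P_i^\star$ lie in a set $\sP$ of probabilities on $E$, on which $d$ is a distance. We write $\sB(P,r)=\{Q\in\sM,\ d(P,Q)\le r\}$.

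\begin{ass}\label{a-meas}
For all $P\in\sP$, the mapping $d(P,\cdot)$ is measurable on $\sM$.
\end{ass}

We consider two situations. In {\em Case~1}, $\sP$ is the set of all probabilities and $d$ is the Hellinger distance $h$, given by $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. In {\em Case~2}, $d$ is any distance that satisfies the following condition.

\begin{ass}\label{a-test}
There exist $\alpha\ge1$ and measurable functions $t_{(P,Q)}=-t_{(Q,P)}$ on $E$, indexed by $P,Q\in\sM$, such that $\sup t_{(P,Q)}-\inf t_{(P,Q)}\le1$ and
\[
\int t_{(P,Q)}\,dS'\le \alpha\, d(S',P)-\tfrac12 d(P,Q)\quad\text{for all }S'\in\sP.
\]
\end{ass}

The total variation distance $\norm{P-Q}=\frac12\int|p-q|$ satisfies this assumption with $\alpha=1$. Indeed, take $f=\frac12{\rm sign}(p-q)$ and $t_{(P,Q)}=\frac12\int f\,d(P+Q)-f$. Then $\int t_{(P,Q)}dS'=\int f\,d(P-S')-\frac12\norm{P-Q}$. More generally, let $\ell$ be a distance that satisfies Assumption~3 of Baraud (2021), that is, the above with the bound $a_0\ell(S',P)-a_1\ell(S',Q)$. By the triangle inequality, $d=2a_1\ell$ satisfies Assumption~\ref{a-test} with $2\alpha=1+a_0/a_1$.

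In both cases $d\le 1$ on $\sM^2$. In Case~2 this follows from $d(P,Q)\le\int t_{(P,Q)}\,d(Q-P)$.

\subsection{Notation and conventions}
We write $Pf$ for $\int f\,dP$, $\P_n$ for the empirical measure and $\nu_n=\P_n-S$. The maximum of $a$ and $b$ is $a\vee b$, and $a_+=a\vee0$. A set is {\em $u$-separated} if its distinct points are at distance larger than $u$. A {\em dyadic} number is one of the form $2^kn^{-1/2}$ with $k\in\{0,1,\dots\}$. The letter $C$ denotes numerical constants that may change from line to line. Throughout,
\[
\gamma=2+\sqrt2\quad\text{and}\quad g=1+\sqrt2,\qquad\text{so that}\qquad \gamma=g+1=\sqrt2\,g .
\]
The construction involves the constants $A=1080$, $K$ and $\eps_0=1/(4K)$. Here $K$ is a large enough numerical constant, which is fixed in the proofs and depends on nothing else.

\section{Construction of the posterior distribution}\label{s-constr}
\subsection{Measuring complexity with the prior}
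As in Baraud (2021), we set
\[
V(P,u)=\log\frac{\pi(\sB(P,2u))}{\pi(\sB(P,u))},
\]
with $V(P,u)=+\infty$ when the denominator vanishes. For $\delta\ge n^{-1/2}$ and $\eps\in[0,1]$, let
\begin{align*}
\sM_1(\delta,\eps)&=\left\{P\in\sM,\ V(P,u)\le n(\delta^2+\eps^2u^2)\text{ for all }u\ge\delta\right\},\\
\sM_2(\delta,\eps)&=\left\{P\in\sM,\ \pi(\sB(P,u))\le e^{n(\delta^2+\eps^2u^2)}\pi(\sB(P,\delta))\text{ for all }u\ge\delta\right\}.
\end{align*}
We write $\sM(\delta,\eps)$ for the first set in Case~1 and for the second one in Case~2. These sets increase with $\delta$ and $\eps$, and are equal to $\sM$ for $\delta\ge1$.

\subsection{The form of the posterior}
For each dyadic $\delta<2$, we choose successively
\[
\sN(\delta,\eps_0/n)\subset\sN(\delta,2\eps_0/n)\subset\dots\subset\sN(\delta,\eps_0)
\]
in such a way that each $\sN(\delta,\eps)$ is a maximal $2\delta$-separated subset of $\sM(\delta,\eps)$. These nets are finite by Lemma~\ref{l-count} below. Let $\cJ$ be the finite set of the pairs $j=(P_j,\delta_j)$ with $P_j\in\sN(\delta_j,\eps_0)$. We denote by $\eps_j$ the least $\eps$ of the grid for which $P_j\in\sN(\delta_j,\eps)$, and set $d_{ij}=d(P_i,P_j)$.

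In the next two subsections we attach a statistic $R_i$ to each $i\in\cJ$. With $\hi$ the first minimizer of $i\mapsto R_i$ for some fixed order on $\cJ$, our posterior is
\begin{equation}\label{eq-post}
\frac{d\post}{d\pi}(P)=\frac{\exp[-4n\,d^2(P_{\hi},P)]}{\int_\sM\exp[-4n\,d^2(P_{\hi},Q)]\,d\pi(Q)}.
\end{equation}

\subsection{The statistics $R_i$ in Case 1}
To nonnegative numbers $a,b,c$ we associate the pair
\begin{equation}\label{eq-yz}
(y,z)(a,b,c)=\begin{cases}
(g,\ 0)&\text{if }a\ge gb,\\
(a/b,\ ab)&\text{if }a<gb\text{ and }b<gc,\\
(\sqrt2\,a/b,\ ab/\sqrt2)&\text{if }a<gb\text{ and }b\ge gc.
\end{cases}
\end{equation}
We also allow the third argument to be a symbol $\circ$, in which case
\[
(y,z)(a,b,\circ)=\left(\frac{2a}{a+b},\ \frac{a(a+b)}2\right),\quad\text{with $y=1$ if $a=b=0$.}
\]
We always have
\begin{equation}\label{eq-alt}
0\le y\le\gamma,\qquad\text{and either }\ (y,z)=(g,0)\ \text{ or }\ yz=a^2 .
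\end{equation}
Let $\mu$ be a finite measure that dominates the $P_j$, let $a_j$ be a finite version of $\sqrt{dP_j/d\mu}$ and put $a_\circ=\circ$. For $i,j\in\cJ$ and $k\in\cJ\cup\{\circ\}$, we set $(y_{ijk},z_{ijk})=(y,z)(a_i,a_j,a_k)$ and
\[
\hW_{ijk}=1-\frac12\P_n y_{ijk}-\frac12\int z_{ijk}\,d\mu .
\]
The penalties are defined by
\[
\Lambda_j(R)=\delta_j^2+\delta_jR+\eps_jR^2,\qquad \Lambda(j|i)=\Lambda_j(d_{ij}),\qquad\Lambda(\circ|i)=0 .
\]
Finally, we set
\begin{equation}\label{eq-v}
v_i=\max_{j\in\cJ,\ k\in\cJ\cup\{\circ\}}\left[\hW_{ijk}-2A\Lambda(j|i)-A\Lambda(k|j)\right]
\end{equation}
and define $R_i$ as the positive solution of $R^2=(v_i)_++K\Lambda_i(R)$. Since $K\eps_i\le1/4$ and $\Lambda_i(R)/R^2$ is decreasing, this solution is unique and
\begin{equation}\label{eq-R}
(v_i)_++K\Lambda_i(R)\le R^2\quad\text{for all }R\ge R_i .
\end{equation}

\subsection{The statistics $R_i$ in Case 2}
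Let $\tau_j(R)=\delta_j+\eps_jR$. We say that $j$ {\em beats} $i$ when
\[
\P_nt_{(P_i,P_j)}\ge K\left[\tau_j(d_{ij})-\tau_i(d_{ij})\right].
\]
By antisymmetry, one of any two indices beats the other, and each index beats itself. We set
\[
R_i=\max\{d_{ij}+4(\delta_i+\delta_j),\ j\text{ beats }i\}.
\]
Up to the weights, this is the criterion of Birg\'e (2006).

\subsection{Some heuristics}
Let $W_{ijk}$ be the expectation of $\hW_{ijk}$. When $y_{ijk}z_{ijk}=a_i^2$, the arithmetic--geometric mean inequality gives $W_{ijk}\le h^2(S,P_i)$. This variational bound on the Hellinger affinity is the one used by Baraud (2011). We may thus think of $v_i$ as an estimate of the part of $h^2(S,P_i)$ that tests can detect, and of $(j,k)$ as a witness against $P_i$.

Formula \eqref{eq-yz} is designed so that a witness $(j,k)$ against a point $P_o$ can be turned into a witness against any other point $P_i$. For $k\in\cJ$, we shall see that
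\[
h^2(S,P_i)\le\gamma h^2(S,P_o)+W_{ioj}-W_{ojk}.
\]
Take the best witness against $P_o$, and for $P_i$ the point whose best witness is the weakest. The last difference is then nonpositive. Since $y_{ioj}$ does not depend on $k$, triples are enough to close the argument. The value of $\gamma$ comes from the last line of \eqref{eq-yz}, which requires $\gamma^2\le2(\gamma-1)^2$.

\section{The main results}\label{s-main}
\begin{thm}\label{t-hell}
Let $d=h$ and suppose that Assumption~\ref{a-meas} holds. For all distributions $P_1^\star,\dots,P_n^\star$, all $\xi>0$, $\delta\ge n^{-1/2}$, $\eps\in[0,\eps_0]$ and $Q\in\sM_1(\delta,\eps)$, the posterior \eqref{eq-post} satisfies
\begin{equation}\label{eq-conc}
\P\left[\post\left(\sB(S,r)\right)\ge1-e^{-\xi}\right]\ge1-e^{-\xi}
\end{equation}
with
\[
r=\left(\sqrt{2+\sqrt2}+C\eps\right)h(S,Q)+C\left(\delta+\sqrt{\frac\xi n}\right),
\]
where $C$ is a numerical constant.
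\end{thm}

\begin{thm}\label{t-tv}
Suppose that Assumptions~\ref{a-meas} and~\ref{a-test} hold. For all distributions $P_1^\star,\dots,P_n^\star$ with $S\in\sP$, all $\xi>0$, $\delta\ge n^{-1/2}$, $\eps\in[0,\eps_0]$ and $Q\in\sM_2(\delta,\eps)$, inequality \eqref{eq-conc} holds with
\[
r=(1+2\alpha)\left[(1+C\eps)\,d(S,Q)+C\left(\delta+\sqrt{\frac\xi n}\right)\right],
\]
where $C$ is a numerical constant. For the total variation distance, $1+2\alpha=3$.
\end{thm}

Let us comment on these results. The posterior depends on none of $\xi,\delta,\eps$ and $Q$, so that $r$ may be optimized over the last three. The value $\eps=0$ is allowed. Inequality \eqref{eq-conc} implies that $\E[1-\post(\sB(S,r))]\le2e^{-\xi}$, which is the form of the bounds of Baraud (2021).

For the total variation distance, Corollary~1 of that paper uses a temperature $\beta\ge n^{-1/2}$ and gives the radius $220[\norm{S-Q}+2\beta+4\xi/(n\beta)]$ for those $Q$ that satisfy $V(Q,u)\le n\beta u/200$ for all $u\ge2\beta$. For such a $Q$ and $u\ge\delta\ge2\beta$, summing over dyadic scales gives
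\[
\log\frac{\pi(\sB(Q,u))}{\pi(\sB(Q,\delta))}\le2n\beta u\le n\left(\frac{\beta^2}{\eps^2}+\eps^2u^2\right).
\]
Hence $Q\in\sM_2(\beta/\eps,\eps)$ for all $\eps\in(0,\eps_0]$. Our radius is then at most
\[
(3+C\eps)\norm{S-Q}+C\left(\beta/\eps+\sqrt{\xi/n}\right),
\]
and a single posterior achieves it for all $\beta$ and $\eps$. Note also that $2\sqrt{\xi/n}\le\beta+\xi/(n\beta)$.

For the squared Hellinger loss, Baraud's complexity term $r_n$ is a value beyond which doubling the squared radius $r$ multiplies the prior mass by at most $e^{c_0nr}$, where $c_0$ is a small numerical constant. This implies that $Q\in\sM_1(\sqrt{r_n},\sqrt{3c_0})$. Theorem~\ref{t-hell} therefore contains a bound of the same form, provided that $c_0$ is taken not larger than $\eps_0^2/3$. We do not claim that Baraud's own numerical value of $c_0$ meets this condition. The value of $c_0$ plays no role in the two corollaries below.

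\section{Applications and optimality}\label{s-appl}
\subsection{Priors that put enough mass around a point}
If $\pi(\sB(Q,\delta))\ge e^{-n\delta^2}$, then $Q$ belongs to both $\sM_1(\delta,0)$ and $\sM_2(\delta,0)$. This leads to the following result.

\begin{cor}\label{c-mass}
Let $(d,\kappa)$ be either $(h,\sqrt{2+\sqrt2})$ or the total variation distance with $\kappa=3$. If $\delta\ge n^{-1/2}$ and $\pi(\sB(Q,\delta))\ge e^{-n\delta^2}$, then \eqref{eq-conc} holds with $r=\kappa\,d(S,Q)+C(\delta+\sqrt{\xi/n})$. In particular, for the uniform prior on a model with $M\ge2$ elements, it holds with
\[
r=\kappa\min_{Q\in\sM}d(S,Q)+C\sqrt{\frac{\log M+\xi}n}.
\]
\end{cor}

Take $\sM=\{P_0,P_1\}$ and suppose that $h^2(S,P_1)\ge\gamma'h^2(S,P_0)$ for some $\gamma'>\gamma$. Then $h(S,P_1)\ge h(P_0,P_1)/2$, hence
\[
h(S,P_1)-\sqrt\gamma\,h(S,P_0)\ge\tfrac12\left(1-\sqrt{\gamma/\gamma'}\right)h(P_0,P_1).
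\]
A draw from $\post$ is therefore equal to $P_0$ with probability at least $1-2e^{-\xi}$ as soon as
\[
n\left(1-\sqrt{\gamma/\gamma'}\right)^2h^2(P_0,P_1)\ge C(1+\xi).
\]
The same holds with the roles of $P_0$ and $P_1$ exchanged. Together with the lower bound of Modak, Balakrishnan and Suresh (2025), this shows that their optimal slack factor is $2+\sqrt2$.

\subsection{Finite-dimensional priors}
The next condition is met in Example~1 of Baraud (2021), with $D$ proportional to the dimension of the parameter.

\begin{cor}\label{c-dim}
Assume that $V(Q,u)\le D$ for some $D\ge1$ and all $u>0$. For the Hellinger distance, \eqref{eq-conc} holds with
\begin{equation}\label{eq-dimh}
r=\sqrt{2+\sqrt2}\;h(S,Q)+C\sqrt{\frac{D+\xi}n}.
\end{equation}
For the total variation distance it holds, for all $\eps\in(0,1/2]$, with
\begin{equation}\label{eq-dimtv}
r=(3+\eps)\norm{S-Q}+C\sqrt{\frac{D\log(1/\eps)+\xi}n}.
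\end{equation}
\end{cor}

\begin{proof}
For \eqref{eq-dimh}, note that $Q\in\sM_1(\sqrt{D/n},0)$. For \eqref{eq-dimtv}, let $n\delta^2=D\log_2(2/\eps)$. Since $\log_2w\le w^2$, for $u\ge\delta$ we have
\[
\log\frac{\pi(\sB(Q,u))}{\pi(\sB(Q,\delta))}\le D\log_2\frac2\eps+D\log_2\frac{\eps u}\delta\le n(\delta^2+\eps^2u^2).
\]
Thus $Q\in\sM_2(\delta,\eps)$. It remains to apply Theorem~\ref{t-tv} with a small multiple of $\eps$ in place of $\eps$.
\end{proof}

\subsection{Lower bounds}
In this subsection the data are i.i.d.\ with distribution $S$, and a posterior means any Markov kernel from $E^n$ to $\sM$. The first result shows that $\sqrt{2+\sqrt2}$ cannot be lowered, however small the approximation error. It is essentially due to Modak, Balakrishnan and Suresh (2025), and we include a short proof.

\begin{prop}\label{p-lowh}
For all $\eta\in(0,1]$, there exists a two-point model $\sM$ with the following property. For all $n$ and every posterior $\widehat\pi$, there exists $S$ such that $\min_{Q\in\sM}h^2(S,Q)=\eta/(2+\sqrt2)$ and
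\[
\E\left[\widehat\pi\left(\{P\in\sM,\ h^2(S,P)=\eta\}\right)\right]\ge2/5 .
\]
\end{prop}

In view of \eqref{eq-dimh}, one might expect \eqref{eq-dimtv} to hold with $\eps=0$ and no logarithm. This is not so.

\begin{prop}\label{p-lowtv}
Let $k,m\ge4$ and $n$ be integers such that $\theta=\sqrt{k(\log m)/n}\le4^{-k-1}$. There exist a finite model $\sM$ and a prior $\pi$, with $V(P,u)\le\log(2m)$ for all $P\in\sM$ and $u>0$, that have the following property. For every posterior $\widehat\pi$, there exists $S$ such that
\[
\E\left[\widehat\pi\left(\left\{P\in\sM,\ \norm{S-P}\ge(3+2^{-k})\min_{Q\in\sM}\norm{S-Q}+\frac\theta8\right\}\right)\right]\ge\frac15 .
\]
\end{prop}

With $\eps=2^{-k}$ and $D=\log(2m)$, the quantity $\theta$ is of order $\sqrt{D\log(1/\eps)/n}$. The remainder in \eqref{eq-dimtv} is therefore of optimal order for $n$ large enough. With $m=4$ and $k=\lfloor(\log_2n)/5\rfloor$, we see that the exact constant $3$ requires a remainder of order $\sqrt{(\log n)/n}$ in bounded dimension. This order is attained by \eqref{eq-dimtv} with $\eps=1/(2\sqrt n)$.

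\section{Proofs of Theorems \ref{t-hell} and \ref{t-tv}}\label{s-proofs}
\subsection{Preliminary results}
If $P\in\sM(\delta,\eps)$ and $\delta\le u\le U$, then
\begin{equation}\label{eq-mass}
\log\frac{\pi(\sB(P,U))}{\pi(\sB(P,u))}\le n\left[\delta^2\log_2\frac{2U}u+2\eps^2U^2\right].
\end{equation}
In Case~1, this follows by summing the bounds on $V(P,2^lu)$ over the integers $l\ge0$ such that $2^lu<U$. In Case~2, the left-hand side is even bounded by $n(\delta^2+\eps^2U^2)$.

For $i\in\cJ$ and $n^{-1/2}\le s\le R$, let
\[
\cJ(i,R,s)=\{j\in\cJ,\ d_{ij}\le R,\ \delta_j\le s,\ \eps_j\le s/R\}.
\]
Given $i,j\in\cJ$, let $R$ be the least dyadic number not smaller than $d_{ij}\vee\delta_j$, and $s$ the least one not smaller than $\delta_j\vee\eps_jR$. We call $(R,s)$ the {\em type} of $j$ relative to $i$. We have $s\le R$, $j\in\cJ(i,R,s)$ and
\begin{equation}\label{eq-type}
R\le2(d_{ij}\vee\delta_j),\qquad s\le4(\delta_j+\eps_jd_{ij}),\qquad Rs\le8\Lambda(j|i).
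\end{equation}

\begin{lem}\label{l-count}
{\rm(i)} Let $\delta\le u\le R$ and let $F$ be a $2u$-separated subset of $\sM(\delta,\eps)$ contained in a ball of radius $R$. Then $\log|F|\le n[\delta^2\log_2(6R/u)+18\eps^2R^2]$. In Case~2, $\log|F|\le n(\delta^2+9\eps^2R^2)$.

{\rm(ii)} We have $\log|\cJ(i,R,s)|\le25nRs$. In Case~2, $\log|\cJ(i,R,s)|\le11ns^2$.

{\rm(iii)} For all $i\in\cJ$, $\sum_{j\in\cJ}\exp[-216\,n\Lambda(j|i)]\le1$.
\end{lem}

\begin{proof}
(i) We may assume that $F$ is finite. The balls of radius $u$ centred at the points of $F$ are disjoint. Let $P$ be the centre of the one with the least mass. They all lie in $\sB(P,3R)$, hence $|F|\le\pi(\sB(P,3R))/\pi(\sB(P,u))$, and we use \eqref{eq-mass} or its sharper form in Case~2.

(ii) There are at most $1+\log_2(s\sqrt n)\le e^{ns^2}$ dyadic values $\delta\le s$. For each of them, the points $P_j$ with $j\in\cJ(i,R,s)$ and $\delta_j=\delta$ form a $2\delta$-separated subset of $\sM(\delta,s/R)$. We apply (i) with $u=\delta$, and use $\delta^2\log_2(6R/\delta)\le6Rs$ and $s\le R$.

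(iii) We group the indices $j$ by type. By (ii) and \eqref{eq-type}, the sum is at most $\sum_{k,l\ge0}\exp[(25-27)2^{k+l}]\le\sum_{k,l\ge0}e^{-2(1+k+l)}<1$.
\end{proof}

\begin{lem}\label{l-spread}
For all $x>0$, $\post\left(\sB(P_{\hi},4\delta_{\hi}+\sqrt x)\right)\ge1-e^{-nx}$.
\end{lem}

\begin{proof}
Write $\delta=\delta_{\hi}$, $U=4\delta+\sqrt x$ and $U_k=2^kU$. The denominator in \eqref{eq-post} is at least $e^{-4n\delta^2}\pi(\sB(P_{\hi},\delta))$. By \eqref{eq-mass} and the inequality $\eps_{\hi}\le1/4$, the posterior mass of $\sB(P_{\hi},2U_k)\setminus\sB(P_{\hi},U_k)$ is at most
\[
\exp\left[n\left(4\delta^2-4U_k^2+4\delta U_k+U_k^2/2\right)\right]\le\exp[-2nU_k^2].
\]
Since $nU^2\ge16$, these bounds sum to less than $e^{-nU^2}\le e^{-nx}$.
\end{proof}

\subsection{Main part of the proofs}
Let $\kappa=\sqrt\gamma$ in Case~1 and $\kappa=1+2\alpha$ in Case~2, and write $d_j=d(S,P_j)$. Both theorems derive from the following result.

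\begin{prop}\label{p-centre}
There is a numerical constant $C_0\ge e$ such that, for all $o\in\cJ$ and $x\ge1/n$, with probability at least $1-C_0e^{-nx}$,
\[
d_{\hi}+4\delta_{\hi}\le\kappa\left[d_o+C\left(\delta_o+\sqrt x+\eps_od_o\right)\right].
\]
\end{prop}

Let us admit it for a moment and take $Q\in\sM(\delta,\eps)$. Since $d(S,P)\le d(S,Q)+1$ for all $P\in\sM$, the theorems are trivial unless $\delta\le1$ and $d(S,Q)\le1$. We round $\delta$ up to a dyadic number and $\eps$ up to a point of the grid. By the maximality of the nets, there exists $o\in\cJ$ such that
\[
\delta_o\le2\delta,\qquad\eps_o\le\eps+1/n,\qquad d_o\le d(S,Q)+4\delta .
\]
We apply Proposition~\ref{p-centre} and Lemma~\ref{l-spread} with $x=(\xi+\log C_0)/n$. Since $d_o/n\le5\delta$ and $\sqrt x\le\sqrt{\xi/n}+C\delta$, the triangle inequality gives \eqref{eq-conc} with the stated value of $r$.

From now on, $o\in\cJ$ and $x\ge1/n$ are fixed.

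\subsection{Two inequalities for the Hellinger statistics}
We write $S=\sigma^2\cdot\mu+S^\perp$, where $\sigma\ge0$ and $S^\perp$ is singular with respect to $\mu$. We choose a version of $\sigma$ such that $S^\perp$ is carried by $\{\sigma=0\}$. Then
\[
2d_j^2=\int(\sigma-a_j)^2d\mu+S^\perp(E)=2-2\int\sigma a_j\,d\mu .
\]
Let $W_{ijk}=\hW_{ijk}+\frac12\nu_ny_{ijk}$ be the expectation of $\hW_{ijk}$.

\begin{lem}\label{l-upper}
For all $j\in\cJ$ and $k\in\cJ\cup\{\circ\}$, $W_{ojk}\le10d_o^2-\frac1{14}S(1-y_{ojk})^2$.
\end{lem}

\begin{proof}
Write $a,y,z$ for $a_o,y_{ojk},z_{ojk}$. We claim that, pointwise,
\begin{equation}\label{eq-pt1}
(1-y)\sigma^2+a^2-z\le10(\sigma-a)^2-\tfrac17\sigma^2(1-y)^2 .
\end{equation}
We use \eqref{eq-alt}. If $(y,z)=(g,0)$, the left-hand side is $a^2-\sqrt2\sigma^2$ and $(1-y)^2=2$. The claim then follows from $a^2\le\frac{10}9\sigma^2+10(\sigma-a)^2$ and $\frac{10}9-\sqrt2<-\frac27$. If $y=0$, then $a=0$ and the claim is clear. Otherwise $y>0$ and $yz=a^2$, so that the left-hand side equals $(\sigma-a)^2-(y\sigma-a)^2/y$. We conclude by using $y\le\gamma<7/2$ and
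\[
(y\sigma-a)^2\ge\tfrac12\sigma^2(1-y)^2-(\sigma-a)^2 .
\]
We now integrate \eqref{eq-pt1} with respect to $\mu$, integrate the inequality $1-y\le10-(1-y)^2/7$ with respect to $S^\perp$, and add the results. The left-hand side becomes $2W_{ojk}$.
\end{proof}

For $i,j\in\cJ$ and $k\in\cJ\cup\{\circ\}$, let $j'=j$ if $k\ne\circ$ and $j'=o$ if $k=\circ$. We set
\[
\lambda_{ijk}=g+y_{ojk}-y_{ioj'},\qquad f_i=\min\left\{\frac{(\gamma a_o-a_i)_+}\sigma,\,6\right\}\mathbf 1_{\sigma>0}.
\]
The next lemma is the core of the paper.

\begin{lem}\label{l-key}
We have $0\le\lambda_{ijk}\le6$ and
\[
d_i^2\le\gamma d_o^2+W_{ioj'}-W_{ojk}-\tfrac1{12}S(\lambda_{ijk}-f_i)^2 .
\]
\end{lem}

\begin{proof}
Write $(a,b,c)=(a_i,a_o,a_{j'})$, $(y,z)=(y_{ojk},z_{ojk})$ and $(y',z')=(y,z)(a,b,c)$. Let
\[
\lambda=g+y-y',\qquad w=gb^2+z-z',\qquad u=(\gamma b-a)_+ .
\]
Clearly $\lambda\le g+\gamma<6$. We claim that, pointwise,
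\begin{equation}\label{eq-pt2}
\lambda\ge0,\qquad w\ge0,\qquad\lambda w\ge u^2 .
\end{equation}
We follow the three lines of \eqref{eq-yz}.

If $a\ge gb$, then $\lambda=y$, $w=gb^2+z$ and $u\le b$. By \eqref{eq-alt}, either $y=g$ or $yz=b^2$, and in both cases $\lambda w\ge b^2$.

If $a<gb$ and $b<gc$, then $yz=b^2$. This is clear when $k=\circ$, and otherwise it holds because $a_o<ga_j$. We have $\lambda=(gb-a)/b+y$ and $w=b(gb-a)+z$. By the Cauchy--Schwarz inequality, $\sqrt{\lambda w}\ge(gb-a)+b=u$.

If $a<gb$ and $b\ge gc$, then $b>0$ and $c\ne b$, so that $k\ne\circ$. Hence $a_o\ge ga_j$ and $(y,z)=(g,0)$. Since $\gamma=\sqrt2g$, we get $\lambda=\sqrt2\,u/b$ and $w=bu/\sqrt2$, whence $\lambda w=u^2$.

This proves \eqref{eq-pt2}. It follows that
\begin{equation}\label{eq-pt3}
\lambda\sigma^2+w-2\sigma(\gamma b-a)\ge\tfrac16\sigma^2(\lambda-f_i)^2 .
\end{equation}
Indeed, when $\lambda>0$ the left-hand side is at least $(\lambda\sigma-u)^2/\lambda$, and truncating $u/\sigma$ at $6$ can only bring it closer to $\lambda$. When $\lambda=0$, we have $u=f_i=0$.

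We integrate \eqref{eq-pt3} with respect to $\mu$. On $\{\sigma=0\}$ we have $\lambda\ge\lambda^2/6=(\lambda-f_i)^2/6$, which we integrate with respect to $S^\perp$. Adding the results, we get
\[
S\lambda+\int w\,d\mu-2\int\sigma(\gamma b-a)\,d\mu\ge\tfrac16S(\lambda-f_i)^2 .
\]
To conclude, note that $S\lambda+\int w\,d\mu=2(g+W_{ioj'}-W_{ojk})$ and $\int\sigma(\gamma b-a)\,d\mu=g+d_i^2-\gamma d_o^2$.
\end{proof}

\subsection{Deviation bounds in Case 1}
We use Bernstein's inequality in the following form, see Massart (2007, Section~2.2). If $|f|\le6$ and $x'>0$, then with probability at least $1-2e^{-nx'}$,
\begin{equation}\label{eq-bern}
|\nu_nf|\le\sqrt{2x'Sf^2}+6x'\le\tfrac17Sf^2+10x'.
\end{equation}
We apply it to $1-y_{ojk}$ with $x'=x+216[\Lambda(j|o)+\Lambda(k|j)]$. We also apply it to $\lambda_{ijk}-f_i$, with this value of $x'$ increased by $216\Lambda(i|o)$. Recall that $A=5\times216$ and note that
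\[
W_{ioj'}-W_{ojk}=\hW_{ioj'}-\hW_{ojk}-\tfrac12\nu_n\lambda_{ijk}.
\]
By Lemma~\ref{l-count}(iii) and Lemmas~\ref{l-upper} and~\ref{l-key}, the following inequalities hold for all $i,j,k$ simultaneously, with probability at least $1-8e^{-nx}$:
\begin{align}
\hW_{ojk}&\le10d_o^2+A[\Lambda(j|o)+\Lambda(k|j)]+5x,\label{eq-E1}\\
d_i^2-\gamma d_o^2&\le\hW_{ioj'}-\hW_{ojk}+A[\Lambda(i|o)+\Lambda(j|o)+\Lambda(k|j)]+5x+\tfrac12|\nu_nf_i| .\label{eq-E2}
\end{align}

The statistics $y_{ijk}$ are discontinuous functions of the densities. However, the negative term in Lemma~\ref{l-key} has allowed us to replace them by the $f_i$, which satisfy
\begin{equation}\label{eq-lip}
S(f_i-f_l)^2\le2d_{il}^2\qquad\text{and}\qquad S(f_o-g)^2\le2g^2d_o^2 .
\end{equation}
The $f_i$ can therefore be chained, and this is why \eqref{eq-dimh} contains no logarithm.

\begin{lem}\label{l-chain}
Let $\rho>0$. With probability at least $1-Ce^{-nx}$, all the $i\in\cJ$ such that $d_{oi}\vee\delta_i\le\rho$ satisfy
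\[
|\nu_nf_i|\le C\left[\Lambda(i|o)+(\rho+d_o)\sqrt x+x\right].
\]
The constants do not depend on $K$.
\end{lem}

\begin{proof}
We first fix $n^{-1/2}\le s\le R$ and $x'>0$, and show that with probability at least $1-Ce^{-nx'}$,
\begin{equation}\label{eq-chain}
\max_{i\in\cJ(o,R,s)}|\nu_n(f_i-f_o)|\le C\left(Rs+R\sqrt{x'}+x'\right).
\end{equation}
Let $T=s\vee\sqrt{x'}$ and $u_l=2^{-l}R$. Let $L$ be the largest $l\ge0$ with $u_l\ge T$, or $L=0$ if there is none, so that $u_L<2T$. Let $F_0=\{o\}$ and, for $1\le l\le L$, let $F_l$ be a maximal $2u_l$-separated subset of $\cJ(o,R,s)$. The corresponding points belong to $\sM_1(s,s/R)$, so that $\log|F_l|\le22\,l\,ns^2$ by Lemma~\ref{l-count}(i). To each $i\in\cJ(o,R,s)$ we associate indices $i_l\in F_l$ with $d_{ii_l}\le2u_l$.

For $1\le l\le L$, there are at most $e^{44lns^2}$ pairs $(i_l,i_{l-1})$, each at distance at most $6u_l$. We use \eqref{eq-lip} and \eqref{eq-bern} at the level $x'+45ls^2\le46\,lT^2$. Outside an event of probability at most $2e^{-nx'-l}$, all these pairs satisfy
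\[
|\nu_n(f_{i_l}-f_{i_{l-1}})|\le C\left(u_lT\sqrt l+lT^2\right)\le C\,l\,u_lT .
\]
These bounds sum to at most $CRT$. There remain the pairs $(i,i_L)$, which are at distance at most $4T$ and whose number is at most $e^{25nRs}$. Outside an event of probability at most $2e^{-nx'}$, they all satisfy
\[
|\nu_n(f_i-f_{i_L})|\le C(T^2+Rs+x')\le C(Rs+x').
\]
This proves \eqref{eq-chain}.

We now apply \eqref{eq-chain} to all dyadic $s\le R\le2\rho$, with $x'=x+s^2+\rho/(nR)$. The probabilities of the exceptional events sum to at most $Ce^{-nx}$. Since $R\ge n^{-1/2}$ and $x\ge1/n$, the right-hand side of \eqref{eq-chain} is at most $C(Rs+\rho\sqrt x+x)$. If $(R,s)$ is the type of $i$ relative to $o$, then $Rs\le8\Lambda(i|o)$. Finally, $|\nu_nf_o|=|\nu_n(f_o-g)|\le C(d_o\sqrt x+x)$ with probability at least $1-2e^{-nx}$, by \eqref{eq-bern} and \eqref{eq-lip}.
\end{proof}

\subsection{Proof of Proposition~\ref{p-centre} in Case 1}
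Here $C_K$ denotes constants that depend on $K$ only. Let $i=\hi$, $R=R_o\ge R_i$ and $\overline r=d_o+\delta_o+\sqrt x$. We assume that $K\ge16A$.

{\em Step 1: $P_i$ and $P_o$ are close.} By \eqref{eq-R}, both $i$ and $o$ satisfy $v_\cdot\le R^2$ and $K\Lambda_\cdot(R)\le R^2$. In particular $\delta_i\le R/K$. Since $y_{io\circ}+y_{oi\circ}=2$ and $z_{io\circ}+z_{oi\circ}=(a_i+a_o)^2/2$,
\[
\tfrac12d_{io}^2=\hW_{io\circ}+\hW_{oi\circ}\le v_i+v_o+2A[\Lambda_o(d_{io})+\Lambda_i(d_{io})].
\]
If $d_{io}\ge R$, the right-hand side is at most $2R^2+4Ad_{io}^2/K\le2R^2+d_{io}^2/4$. In all cases, therefore,
\begin{equation}\label{eq-close}
d_{io}\le3R,\qquad\Lambda(i|o)\le9\Lambda_i(R),\qquad\Lambda(o|i)\le9\Lambda_o(R).
\end{equation}

{\em Step 2: a bound on $R$.} By \eqref{eq-E1}, $v_o\le10d_o^2+5x$. The equation that defines $R_o$ then gives $R\le C_K\overline r$. We may thus use Lemma~\ref{l-chain} with the deterministic value $\rho=3C_K\overline r$. From now on we work on the event where its conclusion, \eqref{eq-E1} and \eqref{eq-E2} hold. This event has probability at least $1-Ce^{-nx}$.

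{\em Step 3: comparing the two criteria.} Let $(j,k)$ achieve the maximum that defines $v_o$. Then
\begin{align*}
\hW_{ojk}&=v_o+2A\Lambda(j|o)+A\Lambda(k|j),\\
\hW_{ioj'}&\le v_i+2A\Lambda(o|i)+A\Lambda(j|o)+A\delta_o^2,
\end{align*}
where the last term accounts for the case $j'=o$. When we insert these relations in \eqref{eq-E2}, all the terms that involve $j$ or $k$ cancel, and we get
\[
d_i^2-\gamma d_o^2\le v_i-v_o+2A\Lambda(o|i)+A\Lambda(i|o)+A\delta_o^2+5x+\tfrac12|\nu_nf_i| .
\]
Since $\hW_{oo\circ}=0$, we have $v_o\ge-2A\delta_o^2$. By \eqref{eq-R} and the definition of $R_o$,
\[
v_i-v_o\le(v_i)_+-(v_o)_++2A\delta_o^2\le K\Lambda_o(R)-K\Lambda_i(R)+2A\delta_o^2 .
\]
Let $\eta=\delta_o+\sqrt x+\eps_od_o$. By Step~2, $\Lambda_o(R)\le C_K\overline r\eta$. Using \eqref{eq-close} and Lemma~\ref{l-chain}, we obtain
\begin{equation}\label{eq-fin}
d_i^2+(K-C_1)\Lambda_i(R)\le\gamma d_o^2+C_K\overline r\eta,
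\end{equation}
where the numerical constant $C_1$ does not depend on $K$.

{\em Step 4: conclusion.} We require that $K\ge C_1+104$. If $d_o\ge10R$, then $d_i+4\delta_i\le d_o+4R\le\sqrt\gamma\,d_o$ and we are done. Otherwise $d_i\le13R$, hence $(d_i+4\delta_i)^2\le d_i^2+104\Lambda_i(R)$. Since $\overline r\le d_o+\eta$, inequality \eqref{eq-fin} gives
\[
(d_i+4\delta_i)^2\le\gamma d_o^2+C_K(d_o+\eta)\eta\le\left(\sqrt\gamma\,d_o+C_K\eta\right)^2 .
\]
As $K$ is a numerical constant, so is $C_K$.\qed

\subsection{Proof of Proposition~\ref{p-centre} in Case 2}
One of $\hi$ and $o$ beats the other, so that $d_{\hi o}+4\delta_{\hi}\le R_{\hi}\vee R_o=R_o$. It is therefore enough to prove that
\begin{equation}\label{eq-Ro}
R_o\le2\alpha d_o+C(\delta_o+\sqrt x+\eps_o\rho),\qquad\text{where }5\rho=\alpha d_o+\delta_o+\sqrt x .
\end{equation}
By Hoeffding's inequality, $\P[\nu_nt_{(P_o,P_j)}>\sqrt{x'/2}]\le e^{-nx'}$. We apply it to all $j\in\cJ(o,R,s)$, for all dyadic $s\le R$ with $R\ge\rho$, at the level $x'=12s^2+xR/\rho$. By Lemma~\ref{l-count}(ii), the total probability of failure is at most $2e^{-nx}$. We work outside this event.

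Let $j$ beat $o$ and let $\Delta=d_{oj}+4\delta_j$. We may assume that $\Delta\ge5\rho$, since otherwise $\Delta+4\delta_o$ is at most the right-hand side of \eqref{eq-Ro}. The type $(R,s)$ of $j$ relative to $o$ then satisfies $\rho\le R\le2\Delta$ and $s\le4\tau_j(d_{oj})$. By Assumption~\ref{a-test},
\[
K[\tau_j(d_{oj})-\tau_o(d_{oj})]\le\P_nt_{(P_o,P_j)}\le\alpha d_o-\tfrac12d_{oj}+10\,\tau_j(d_{oj})+\sqrt{x\Delta/\rho}.
\]
For $K\ge12$, this gives
\[
\tfrac12\Delta\le\alpha d_o+K\delta_o+K\eps_o\Delta+\sqrt{x\Delta/\rho}.
\]
Since $K\eps_o\le1/4$ and $x\le25\rho^2$, we first deduce that $\Delta\le C\rho$. Inserting this bound in the last two terms yields \eqref{eq-Ro}.\qed

\section{Other proofs}\label{s-other}
Both lower bounds use the fact that a sample cannot see the fine structure of its distribution. This device is borrowed from Chan {\em et al.} (2014) and Bousquet, Kane and Moran (2019).

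\begin{lem}\label{l-hide}
Let $\Phi$ be a probability with a density bounded by $2$ on an interval that is divided into cells of length $1/N$. Let $S$ be a random probability that gives each cell the same mass as $\Phi$, has mean $\Phi$, and whose restrictions to the cells are independent. Then $\norm{\E[S^{\otimes n}]-\Phi^{\otimes n}}\le n^2/N$.
\end{lem}

\begin{proof}
The two measures coincide on the set of samples whose points lie in distinct cells. The complement of this set has mass at most $\binom n2(2/N)$ under each of them.
\end{proof}

\subsection{Proof of Proposition~\ref{p-lowh}}
Let $U_b$ be the uniform distribution on $[b,b+1)$ for $b\in\{0,1,2\}$. Let $P_b=(1-\eta)U_2+\eta U_b$ for $b\in\{0,1\}$, and $\Phi=(P_0+P_1)/2$. We obtain a random probability $S_b$ from $\Phi$ by moving the mass of each cell of $[1-b,2-b)$ to a uniformly chosen point of that cell, independently across cells. Then
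\[
h^2(S_b,P_b)=\eta\left(1-1/\sqrt2\right)=\eta/\gamma\qquad\text{and}\qquad h^2(S_b,P_{1-b})=\eta .
\]
For $N=10n^2$, the mixtures $\E[S_0^{\otimes n}]$ and $\E[S_1^{\otimes n}]$ are at distance at most $1/5$ by Lemma~\ref{l-hide}. The expectation of $\widehat\pi(\{P_1\})$ under the first and that of $\widehat\pi(\{P_0\})$ under the second thus sum to at least $4/5$. One of them is at least $2/5$, and the same is true for some realization of the corresponding $S_b$.\qed

\subsection{Proof of Proposition~\ref{p-lowtv}}
We reduce the problem to the detection of a path in a tree, which was studied by Arias-Castro {\em et al.} (2008) in a Gaussian setting.

{\em The model.} We split $[0,1)$ into an interval $I_0$ of length $1/2$ and intervals $I_1,\dots,I_k$ of length $1/(2k)$. Let $e_0$ be a Rademacher function of $I_0$. For $1\le l\le k$, let $e_w$, $w\in\{1,\dots,m\}^l$, be distinct Rademacher functions of $I_l$. Each of these functions equals $\pm1$ on its interval and $0$ elsewhere, they have zero mean, and they are orthogonal. For $v\in\{1,\dots,m\}^k$, let $v|l=(v_1,\dots,v_l)$. We set $\rho=\theta(2^k-1-k)/(4k)$ and define the densities
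\[
p_0=1+4\rho e_0,\quad\varphi_0=1,\quad p_v=1+\theta\sum_{l=1}^k2^{k-l}e_{v|l},\quad\varphi_v=1+\theta\sum_{l=1}^ke_{v|l},
\]
with corresponding probabilities $P_0,\Phi_0,P_v,\Phi_v$. They all take their values in $[1/2,3/2]$. The model consists of $P_0$ and the $P_v$. The prior gives mass $1/2$ to $P_0$ and is uniform on the $P_v$. Direct computations give
\[
\norm{P_0-\Phi_0}=\norm{P_v-\Phi_v}=\rho,\qquad\norm{P_0-P_v}=L:=2\rho+\frac\theta4\le\frac{2^k\theta}{2k}.
\]
If $v$ and $v'$ first differ at the coordinate $l$, then $\norm{P_v-P_{v'}}=\Delta_l:=\theta(2^{k-l+1}-1)/(4k)$. We have $\Delta_l>2\Delta_{l+1}$ and $L>\Delta_1$. An interval $(u,2u]$ therefore contains at most one $\Delta_l$. When the radius of a ball centred at $P_v$ crosses $\Delta_l$, its mass is multiplied by $m$, and when it crosses $L$, by $2$. Since moreover $\pi(\{P_0\})=1/2$, we get $V\le\log(2m)$.

{\em The distributions of the data.} Take $N\ge20n^2$ such that all the above densities are constant on the cells of length $1/N$. Let $(Q,\Phi)$ be $(P_0,\Phi_0)$ or $(P_v,\Phi_v)$, with densities $(q,\varphi)$. We obtain a random probability $S$ by modifying $Q$ independently on each cell. If $\varphi\ge q$ on the cell, we add an atom of mass $(\varphi-q)/N$ at a uniformly chosen point. If $\varphi<q$, we set the density to zero on a subinterval of relative length $\omega=1-\varphi/q\le2^k\theta$, translated uniformly at random modulo the cell. Then $S$ satisfies the conditions of Lemma~\ref{l-hide} and $\norm{S-Q}=\norm{\Phi-Q}=\rho$.

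Let $P\in\sM$ have density $p$. A cell of the first kind contributes $(|q-p|+|\varphi-q|)/N$ to $2\norm{S-P}$. A cell of the second kind contributes
\[
\frac{(1-\omega)|q-p|+\omega p}N\ge\frac{(1-2\omega)|q-p|+|\varphi-q|}N .
\]
If $\norm{P-Q}=L$, it follows that
\begin{equation}\label{eq-bad}
\norm{S-P}\ge\rho+L-2^{k+1}\theta L\ge3\rho+\frac\theta4-\frac{4^k\theta^2}k\ge(3+2^{-k})\rho+\frac\theta8,
\end{equation}
because $4^k\theta^2/k$ and $2^{-k}\rho$ are both at most $\theta/16$. Thus \eqref{eq-bad} holds for all the $P_v$ when $Q=P_0$, and for $P_0$ when $Q=P_v$.

{\em The two situations cannot be told apart.} Let $v,v'$ be independent and uniformly distributed, and let $J$ be the length of their common prefix. Then $\int\varphi_v\varphi_{v'}=1+\theta^2J/(2k)$ and $\P[J\ge l]=m^{-l}$ for $l\le k$. Hence
\[
1+\chi^2\left(\E[\Phi_v^{\otimes n}],\Phi_0^{\otimes n}\right)\le\E\left[e^{n\theta^2J/(2k)}\right]=\E\left[m^{J/2}\right]\le\sum_{l\ge0}m^{-l/2}\le2 .
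\]
These two distributions are therefore at total variation distance at most $1/2$. By Lemma~\ref{l-hide}, the law of the sample when $S$ is built from $P_0$ and its law when $S$ is built from a uniformly chosen $P_v$ are at distance at most $3/5$. The expectation of $1-\widehat\pi(\{P_0\})$ under the first law and that of $\widehat\pi(\{P_0\})$ under the second sum to at least $2/5$. One of them is at least $1/5$, and the same is true for some realization of $S$. Since $\min_{Q\in\sM}\norm{S-Q}\le\rho$, the conclusion follows from \eqref{eq-bad}.\qed

\end{document}
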